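\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\title{A forbidden syzygy word in the three-body problem\\ with a dominant mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The syzygy sequence of a three-body motion records which body is in the middle each time the three bodies line up. Montgomery asked whether the Newtonian problem with zero angular momentum and negative energy realizes all bi-infinite, all periodic and all finite syzygy sequences. We prove that all three answers are negative when one mass dominates: the heavy body is never in the middle at three consecutive syzygies. The required bound on the two small masses depends neither on their ratio nor on the energy. The number three is optimal. We first find a trapping region in shape space, which keeps the angle at the heavy body at least $\pi/3$ between two such syzygies. A Riccati comparison and a Kepler limit then show that the inner satellite must be receding at the first of them. Time reversal completes the proof.
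\end{abstract}

\section{Introduction}\label{sec:intro}

A syzygy of a three-body motion is an instant at which the bodies are collinear. It has type $i$ if body $i$ is in the middle. At zero angular momentum and negative energy, every solution except Lagrange's homothetic one has syzygies~\cite{Mont02,Mont07}. For equal masses and the potential $1/r^2$, the sequences of types of bounded solutions are described in~\cite{Mont05}. For the Newtonian potential, Moeckel, Montgomery and Venturelli~\cite{MMV} show that the same type can occur twice in a row. Moeckel and Montgomery~\cite{MM}, building on~\cite{Moeckel89}, realize every periodic sequence up to cancellation of repeated symbols, for nearly equal masses and small nonzero angular momentum.

Montgomery's problem~\cite[Problem~4]{ACS} concerns the actual sequences, without cancellation, at zero angular momentum and negative energy. It has three parts. Does every bi-infinite sequence come from a collision-free solution? Does every periodic sequence come from a periodic solution? Does every finite sequence come from a solution that begins and ends in an equilateral triple collision?

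We exhibit a finite word that cannot occur when one mass dominates. To our knowledge, no such word was previously known for any choice of masses. Write
\begin{equation}\label{eq:masses}
 m_1=1,\qquad m_2,m_3>0,\qquad \eps=m_2+m_3 .
\end{equation}

\begin{theorem}\label{thm:main}
There is $\delta_0>0$ with the following property. For all masses \eqref{eq:masses} with $\eps<\delta_0$, no solution of the Newtonian three-body problem with zero angular momentum has three consecutive syzygies of type $1$.
\end{theorem}

Solutions are considered on time intervals without collisions, and identically collinear solutions are excluded. The energy and the ratio $m_2/m_3$ are arbitrary.

For this open set of masses, all three parts of Montgomery's problem therefore have a negative answer. No finite, periodic or bi-infinite sequence containing $111$ is realized. In particular, the realized bi-infinite sequences form a nowhere dense subset of $\{1,2,3\}^{\mathbb Z}$, and a null set for the uniform Bernoulli measure.

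The word cannot be shortened, and a condition on the masses is necessary.

\begin{proposition}\label{prop:sharp}
For all masses \eqref{eq:masses}, the word $11$ occurs along a solution with zero angular momentum and negative energy. If $m_2=m_3>4/55$, so does every word $11\cdots1$.
\end{proposition}

The two phenomena in this proposition are known: they are the stutters of~\cite{MMV} and the spiraling near Euler's configuration used in~\cite{Moeckel89,MM}. We include a short proof. It follows that $\delta_0\le8/55$. Our argument gives no numerical lower bound for $\delta_0$, and it does not decide whether some other finite word is forbidden for comparable masses.

The proof follows whichever satellite is closer to body $1$. Between two consecutive syzygies of type $1$, its angular momentum about body $1$ has to change sign. We normalize this angular momentum so that it can only jump upwards when the two satellites exchange roles. This gives a trapping region and rules out close encounters of the satellites. We then show that the change of sign is impossible unless the inner satellite is receding at the first syzygy. The use of Sturm-type comparison for syzygies goes back to~\cite{Mont02}, where it forces syzygies to occur. Here it limits their number.

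\section{Angular equations and a trapping region}\label{sec:trap}

Take the gravitational constant to be $1$ and fix the center of mass. A solution with zero angular momentum is planar~\cite{Wintner}. Throughout, $\{j,k\}=\{2,3\}$. Put
\[
 q_j=x_j-x_1,\qquad r_j=|q_j|,\qquad d=|q_2-q_3|,\qquad
 S=q_2\wedge q_3=r_2r_3\sin\theta,
\]
where $\theta$ is the oriented angle from $q_2$ to $q_3$. Newton's equations are
\begin{equation}\label{eq:newton}
 \ddot q_j=-(1+m_j)\frac{q_j}{r_j^3}+m_kf_j,\qquad
 f_j=\frac{q_k-q_j}{d^3}-\frac{q_k}{r_k^3}.
\end{equation}
Define $n_2=q_2\wedge\dot q_2/m_3$ and $n_3=-q_3\wedge\dot q_3/m_2$. Then
\begin{equation}\label{eq:torque}
 \dot n_j=S\,(d^{-3}-r_k^{-3}),\qquad
 \dot\theta=-\frac{m_3n_2}{r_2^2}-\frac{m_2n_3}{r_3^2}.
\end{equation}
The total angular momentum vanishes exactly when
\[
 m_2\,q_2\wedge\dot q_2+m_3\,q_3\wedge\dot q_3
 +m_2m_3\,(q_2-q_3)\wedge(\dot q_2-\dot q_3)=0 .
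\]
After splitting each $\dot q_j$ into its radial and angular parts, this reads
\begin{equation}\label{eq:zero}
 \Bigl(1+m_3-m_3\frac{r_3}{r_2}\cos\theta\Bigr)n_2
 -\Bigl(1+m_2-m_2\frac{r_2}{r_3}\cos\theta\Bigr)n_3
 =S\Bigl(\frac{\dot r_3}{r_3}-\frac{\dot r_2}{r_2}\Bigr).
\end{equation}

A \emph{return} is a collision-free solution on an interval $[0,T]$, with zero angular momentum, that has syzygies of type $1$ at $0$ and $T$ and no syzygy in between. After a reflection we always assume $S>0$ on $(0,T)$. Replacing $t$ by $T-t$ gives another return, with the signs of $n_2,n_3$ reversed.

Along a return, put $\nu_j=m_j/(1+m_j)$ and let $Q_j=q_k-\nu_jq_j$ be the Jacobi vector from the barycenter of bodies $1,j$ to body $k$. Let $\varphi_j\in[0,\pi)$ be the angle between $-q_j$ and $Q_j$. In these coordinates the total angular momentum is
\[
 \nu_j\,q_j\wedge\dot q_j+\frac{m_k(1+m_j)}{1+\eps}\,Q_j\wedge\dot Q_j=0 .
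\]
Hence
\begin{equation}\label{eq:jacobi}
 S=r_j|Q_j|\sin\varphi_j,\qquad
 \dot\varphi_j=n_j\left(\frac{m_k}{r_j^2}
 +\frac{(1+\eps)m_j}{(1+m_j)^2|Q_j|^2}\right).
\end{equation}

Set
\[
 r=\min(r_2,r_3),\qquad R=\max(r_2,r_3).
\]
Call $j$ the \emph{inner} label if $r_j=r$; if $r_2\equiv r_3$, take $j=2$ throughout. By analyticity, the inner label changes at only finitely many times, which we call \emph{switches}. With $j$ the inner label, define
\begin{equation}\label{eq:PhiN}
 \Phi=\varphi_j+\arcsin(\nu_j\sin\varphi_j),\qquad
 N=\bigl(1+m_k(1+\cos\Phi)\bigr)n_j .
\end{equation}
These functions are piecewise analytic. We write $[X]=X(t+)-X(t-)$ for a jump.

\begin{lemma}\label{lem:switch}
Along a return the following hold.
\begin{enumerate}
\item[(i)] $N(0+)>0>N(T-)$.
\item[(ii)] $\Phi$ is continuous, $\Phi(0)=\Phi(T)=0$, and $\pi-\theta\le\Phi$. Between switches, $\dot\Phi$ has the sign of $N$.
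\item[(iii)] At a switch, $[\dot r]\le0$ and $[N]=-r\sin\Phi\,[\dot r]\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
At both endpoints $S=0$ and $\cos\theta=-1$. By \eqref{eq:zero}, $n_2$ and $n_3$ have the same sign there. They cannot vanish, since the velocities would then lie on the line of the bodies and the solution would be collinear. As $\theta<\pi$ on $(0,T)$, the formula for $\dot\theta$ gives (i).

Put $e(\alpha)=(\cos\alpha,\sin\alpha)$. Choose axes in which $q_j=(-r,0)$ and $q_k$ lies in the upper half-plane. The ray from $\nu_jq_j$ in the direction $e(\varphi_j)$ meets the circle of radius $r$ about the origin at $re(\Phi)$, by the law of sines. Since $r_k\ge r$,
\begin{equation}\label{eq:ray}
 q_k=re(\Phi)+se(\varphi_j),\qquad s\ge0 .
\end{equation}
Thus the polar angle $\pi-\theta$ of $q_k$ lies in $[\varphi_j,\Phi]$. At a switch $s=0$, so $\Phi=\pi-\theta$ for both labels, and $\Phi$ is continuous. Moreover
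\begin{equation}\label{eq:dPhi}
 1-\nu_j\le\frac{\mathrm d\Phi}{\mathrm d\varphi_j}\le1+\nu_j .
\end{equation}
Together with \eqref{eq:jacobi}, this proves (ii).

The derivative of a minimum of two smooth functions can only jump downwards. At a switch, $r_2=r_3=r$, $\cos\theta=-\cos\Phi$ and $S=r^2\sin\Phi$. The two terms on the left of \eqref{eq:zero} are then the two one-sided values of $N$. This gives (iii).
\end{proof}

\begin{proposition}\label{prop:trap}
If $m_2,m_3\le1$, every return satisfies $\Phi\le2\pi/3$. In particular $\theta\ge\pi/3$.
\end{proposition}
\begin{proof}
Suppose $\Phi\ge2\pi/3$ at some time, and use the axes of \eqref{eq:ray}. The abscissa of $re(\Phi)$ is at most $-r/2\le-\nu_jr$, so $\cos\varphi_j\le0$. The abscissa of $q_k$ is therefore at most $-r/2$, which means $d\le r_k$. By \eqref{eq:torque}, $\dot n_j\ge0$.

If $\Phi$ exceeds $2\pi/3$, there is a time, not a switch, at which $\Phi>2\pi/3$ and $N>0$. As long as these two inequalities hold, $\Phi$ increases, $n_j$ does not decrease between switches, and $N$ does not decrease at a switch. Both inequalities thus persist up to $T$. This contradicts $\Phi(T)=0$.
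\end{proof}

\section{Uniform estimates along a return}\label{sec:estimates}

From now on $\eps$ is smaller than a suitable absolute constant. The constants $C$, and those implicit in $O(\eps)$, are absolute.

Proposition~\ref{prop:trap} gives $d^2\ge r^2-rR+R^2\ge\max(r^2,\frac34R^2)$. Consequently
\begin{equation}\label{eq:geometry}
 |f_2|,|f_3|\le\frac2{r^2},\qquad |d^{-3}-R^{-3}|\le R^{-3},\qquad S\le rR\,\Phi .
\end{equation}
For the inner label $j$ we also have $|Q_j|=(1+O(\eps))R$. Between switches we obtain
\begin{align}
 \dot\Phi&=(1+O(\eps))\,N\Bigl(\frac{m_3}{r_2^2}+\frac{m_2}{r_3^2}\Bigr),\label{eq:Phidot}\\
 |\dot N|&\le(1+2\eps)\frac{r\Phi}{R^2}+\eps N\dot\Phi,\label{eq:Ndot}\\
 \ddot r&\le\frac{m_k^2N^2}{r^3}-\frac{1-2\eps}{r^2},\label{eq:rupper}\\
 \ddot r_i&\ge-\frac2{r^2}\qquad(i=2,3).\label{eq:rlower}
\end{align}
The first relation follows from \eqref{eq:jacobi} and \eqref{eq:dPhi}, and the second from \eqref{eq:torque} and \eqref{eq:PhiN}. The last two come from the radial part of \eqref{eq:newton}.

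Let $t_*$ be the largest time such that both one-sided values of $N$ are positive throughout $(0,t_*)$. By Lemma~\ref{lem:switch},
\[
 0<t_*<T,\qquad N(t_*-)=0,
\]
and $\Phi$ increases on $[0,t_*]$. Let $t_1$ be the smallest number in $[0,t_*]$ such that $r$ is nonincreasing on $[t_1,t_*]$. The case $t_1=t_*$ is allowed.

\begin{lemma}\label{lem:riccati}
For $t_1<t<t_*$,
\begin{equation}\label{eq:falling}
 N\le4\sqrt r\,\Phi\le9\sqrt r,\qquad
 \int_{t_1}^t\frac{\mathrm ds}{r(s)^2}\le\frac2{\sqrt{r(t)}} .
\end{equation}
Moreover $t_1>0$, and $\dot r>0$ immediately before $t_1$.
\end{lemma}
\begin{proof}
Suppose $t_1<t_*$. On $(t_1,t_*)$ put
\[
 w=\frac N\Phi,\qquad v=-\sqrt r\,\dot r\ge0,\qquad
 \Gamma=\max\bigl\{\tfrac52\sqrt r,\ 4\sqrt r+\tfrac32r\dot r\bigr\}\le4\sqrt r .
\]
The first entry of the maximum is active when $v\ge1$, and the second when $v\le1$. We claim that $w<\Gamma$.

Consider a time at which $w=\Gamma$, all values and derivatives being taken from the right. There $w^2\le16r$, and \eqref{eq:Phidot} gives $\dot\Phi/\Phi\le2\eps w/r^2$. By \eqref{eq:Ndot} and \eqref{eq:rupper},
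\[
 \dot w\ge-\frac{1+2\eps}r-(1+\eps\Phi)\,w\frac{\dot\Phi}\Phi\ge-\frac{1+C\eps}r,
 \qquad \ddot r\le-\frac{1-C\eps}{r^2}.
\]
The derivatives of the two entries of $\Gamma$ satisfy
\[
 r\frac{\mathrm d}{\mathrm dt}\bigl(\tfrac52\sqrt r\bigr)=-\tfrac54v,\qquad
 r\frac{\mathrm d}{\mathrm dt}\bigl(4\sqrt r+\tfrac32r\dot r\bigr)
 \le-2v+\tfrac32v^2-\tfrac32+C\eps .
\]
Each is at most $-5/4$ where that entry is active. So $w-\Gamma$ has a positive right derivative wherever its right-hand value is zero. It also jumps only upwards, by Lemma~\ref{lem:switch}(iii). Once nonnegative, it therefore stays nonnegative. Since $w(t_*-)=0<\Gamma(t_*-)$, the claim follows. This proves the first part of \eqref{eq:falling}.

Now \eqref{eq:rupper} gives $\ddot r\le-1/(2r^2)$ on $(t_1,t_*)$. As $\dot r\le0$ and its jumps are downward, $\dot r^2-1/r$ is nondecreasing. Hence $\dot r^2\ge1/r-1/r(t_1)$, and
\[
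 \int_{t_1}^t\frac{\mathrm ds}{r(s)^2}
 \le\int_{r(t)}^{r(t_1)}\frac{\mathrm d\rho}{\rho^2\sqrt{1/\rho-1/r(t_1)}}
 \le\frac2{\sqrt{r(t)}} .
\]

If $t_1=0$, then \eqref{eq:falling} and $\Phi(0)=0$ contradict $N(0+)>0$. So $t_1>0$ in every case. The last assertion follows from the minimality of $t_1$ and piecewise analyticity.
\end{proof}

The next lemma takes the place of an assumption on the energy.

\begin{lemma}\label{lem:escape}
On $[0,t_*]$ we have $\min(\dot r_2,\dot r_3)\le3/\sqrt r$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:riccati} to the time-reversed return. It gives an interval $(t^*,T)$ on which $N<0$ and on which $r$ fails to be nondecreasing. Necessarily $t^*\ge t_*$.

Suppose that $u=\min(\dot r_2(s),\dot r_3(s))>3/\sqrt{r(s)}$ for some $s\le t_*$. As long as both radial velocities remain at least $u/2$, we have $r(t)\ge r(s)+u(t-s)/2$. By \eqref{eq:rlower}, each of them has then decreased by at most
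\[
 \int_s^\infty\frac{2\dd t}{(r(s)+u(t-s)/2)^2}=\frac4{u\,r(s)}<\frac u2 .
\]
So both stay above $u/2$, and $r$ increases on $[s,T]$. This is a contradiction.
\end{proof}

\section{Pericenter passages and their Kepler limits}\label{sec:kepler}

This section proves the following statement.

\begin{proposition}\label{prop:receding}
There is $\delta_0>0$ such that, if $\eps<\delta_0$, every return satisfies $\dot r(0+)>0$.
\end{proposition}

Consider a return with $\dot r(0+)\le0$. By Lemma~\ref{lem:riccati}, there is a smallest $t_0\in[0,t_1)$ such that both one-sided values of $\dot r$ are positive throughout $(t_0,t_1)$. If $\dot r(t_0+)$ were positive, then $t_0>0$ and $\dot r(t_0-)>0$, contrary to minimality. Hence
\[
 \dot r(t_0+)=0,\qquad \ddot r(t_0+)\ge0 .
\]
The scaling $(x,t)\mapsto(\lambda x,\lambda^{3/2}t)$ lets us assume $r(t_0)=1$.

For the rest of this section, $j$ is the label that is inner immediately after $t_0$, and $k$ is the other one. \emph{These two labels are kept fixed at later switches}, while $r,R,\Phi,N$ keep their meaning. Put
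\[
 N_0=N(t_0+),\qquad V=|\dot q_j(t_0)|=m_kn_j(t_0).
\]
By \eqref{eq:rupper}, $m_k^2N_0^2\ge1-2\eps$. Therefore
\begin{equation}\label{eq:large}
 V=(1+O(\eps))\,m_kN_0\ge1-C\eps,\qquad N_0\ge\frac1{2\eps}.
\end{equation}

Since $N$ jumps only upwards and $N(t_*-)=0$, there is a first time $t_2\in(t_0,t_*)$ with
\begin{equation}\label{eq:t2}
 N(t_2-)=\tfrac34N_0 .
\end{equation}
On $(t_0,t_2)$ we have $N\ge\frac34N_0$ and $r\ge1$. The second inequality holds up to $t_1$ because $r$ increases there, and after $t_1$ by \eqref{eq:falling} and \eqref{eq:large}. We shall show that the torque is too weak to produce the loss \eqref{eq:t2}.

\begin{lemma}\label{lem:impulse}
We have
\begin{equation}\label{eq:impulse}
 \int_{t_0}^{t_2}\frac{\mathrm dt}{r^2}\le C\eps N_0,\qquad
 V\int_{t_0}^{t_2}\frac{\mathrm dt}{r_j^2}\le\frac{8\pi}9+C\eps .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:Phidot} and \eqref{eq:large}, $\dot\Phi\ge\frac34(1-C\eps)V/r_j^2$ on $(t_0,t_2)$, whichever label is inner. Proposition~\ref{prop:trap} gives the second inequality.

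For the first, put $t'=\min(t_1,t_2)$ and let $B$ be the supremum of $N/r$ on $(t_0,t')$. It is finite. By \eqref{eq:Phidot}, the first term on the right of \eqref{eq:rupper} is at most $2\eps B\dot\Phi$ there, for either inner label. Integrate \eqref{eq:rupper}, using $\dot r(t_0+)=0\le\dot r(t'-)$ and $\Phi\le2\pi/3$. This yields
\begin{equation}\label{eq:budget}
 \int_{t_0}^{t'}\frac{\mathrm dt}{r^2}+\sum\bigl|[\dot r]\bigr|\le C\eps B,
\end{equation}
where the sum runs over the switches in $(t_0,t')$.

By \eqref{eq:Ndot} and Lemma~\ref{lem:switch}(iii), for $t_0<t<t'$,
\[
 N(t)\le N_0+\int_{t_0}^t\Bigl(\frac3r+\eps N\dot\Phi\Bigr)\dd s+\sum r\,\bigl|[\dot r]\bigr|,
\]
where the sum now stops at time $t$. Divide by $r(t)$, which is at least $r(s)\ge1$ for $t_0\le s\le t$. With \eqref{eq:budget} we obtain $B\le N_0+C\eps B$, so $B\le2N_0$. This bounds the integral over $(t_0,t')$. If $t_2>t_1$, the remaining part is at most $2\le4\eps N_0$, by \eqref{eq:falling} and \eqref{eq:large}.
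\end{proof}

\begin{lemma}\label{lem:torque}
Consider a sequence of masses with $\eps\to0$ and of returns with $\dot r(0+)\le0$, normalized as above. Along a subsequence,
\[
 J:=\int_{t_0}^{t_2}\frac r{R^2}\dd t=o(N_0).
\]
\end{lemma}
\begin{proof}
Put $\tau=V(t-t_0)$, $\tau_2=V(t_2-t_0)$ and $p(\tau)=q_j(t)$. In suitable axes $p(0)=(1,0)$ and $p'(0)=(0,1)$. Equation~\eqref{eq:newton} becomes
\[
 p''=-\gamma\frac p{|p|^3}+g,\qquad
 \gamma=\frac{1+m_j}{V^2},\qquad g=\frac{m_kf_j}{V^2}.
\]
On $[0,\tau_2]$ we have $|p|\ge1$. By \eqref{eq:geometry}, \eqref{eq:large} and \eqref{eq:impulse},
\begin{equation}\label{eq:perturbed}
 \int_0^{\tau_2}|g|\dd\tau\le\frac{2m_k}V\int_{t_0}^{t_2}\frac{\mathrm dt}{r^2}\le C\eps,
 \qquad
 \int_0^{\tau_2}\frac{\mathrm d\tau}{|p|^2}\le\frac{8\pi}9+C\eps .
\end{equation}

Since $r/R^2\le1$ and $V\ge1/2$, any bounded range of $\tau$ makes a bounded contribution to $J$, whereas $N_0\to\infty$. We may therefore assume $\tau_2\to\infty$. We may also assume $\gamma\to\gamma_0\in[0,1]$.

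Let $p_0$ solve $p_0''=-\gamma_0p_0/|p_0|^3$ with the same initial data as $p$. It has angular momentum $1$, and $|p_0|\ge1$, so it is at a pericenter at $\tau=0$. By \eqref{eq:perturbed} and Gronwall's inequality, $p\to p_0$ in $C^1$ on bounded intervals. The angle swept by $p_0$ after its pericenter is thus
\[
 \int_0^\infty\frac{\mathrm d\tau}{|p_0|^2}\le\frac{8\pi}9<\pi .
\]
This angle is infinite for an ellipse or circle, and equals $\pi$ for a parabola. Hence $p_0$ is a hyperbola or a straight line, and $p_0'(\tau)$ tends to a vector $a\ne0$.

Put $c=|a|/2$ and $b=36/c^2$. Fix $L>b/c$ so large that
\[
 |p_0'(L)-a|<\frac{|a|}8,\qquad |p_0(L)-La|<\frac{L|a|}8,\qquad
 \int_L^\infty\frac{2\dd\tau}{(3|a|\tau/4)^2}<\frac{|a|}{16}.
\]
Far enough along the sequence, the first two inequalities also hold for $p$. For $\tau\ge L$, as long as $|p'-a|\le|a|/4$, we have $|p-\tau a|\le\tau|a|/4$. The change of $p'$ since $\tau=L$ is then at most $|a|/16+C\eps<|a|/8$. So both bounds persist on $[L,\tau_2]$. They show that the cosine of the angle between $p$ and $p'$ is at least $7/8$. Consequently
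\begin{equation}\label{eq:linear}
 r_j\ge c\tau>b,\qquad \dot r_j\ge cV\qquad(L\le\tau\le\tau_2).
\end{equation}

On this range put $x=\max(r_k,b)/r_j$. If $r_k>b$, then $r>b$ and $\dot r_j\ge c/2>3/\sqrt r$. Lemma~\ref{lem:escape} then gives $\dot r_k\le3/\sqrt r$. Hence, almost everywhere,
\[
 \dot x\le\frac1{r_j}\Bigl(\frac3{\sqrt r}-cVx\Bigr).
\]
It follows that
\[
 \frac r{R^2}\le\frac{\min(x,x^{-2})}{r_j}\le\frac{4x}{(1+x)^2r_j}
 \le\frac4{cV}\left(\frac{\mathrm d}{\mathrm dt}\frac1{1+x}+\frac3{\sqrt r\,r_j}\right).
\]
Young's inequality gives $r^{-1/2}r_j^{-1}\le r^{-2}+r_j^{-4/3}$. Integrate, using \eqref{eq:impulse} for the first of these terms and \eqref{eq:linear} for the second. We find $J\le K(1+\eps N_0)$, where $K$ depends only on $c$ and $L$. This is $o(N_0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:receding}]
If no such $\delta_0$ exists, there is a sequence as in Lemma~\ref{lem:torque}. On $(t_0,t_2)$ the function $e^{\eps\Phi}N$ jumps only upwards, and \eqref{eq:Ndot} gives
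\[
 \frac{\mathrm d}{\mathrm dt}\bigl(e^{\eps\Phi}N\bigr)\ge-3e^{\eps\Phi}\frac r{R^2}
\]
between switches. Since $\Phi$ is increasing and lies in $[0,3]$, along the subsequence of the lemma we obtain
\[
 N(t_2-)\ge e^{-3\eps}N_0-3J=(1-o(1))N_0 .
\]
This contradicts \eqref{eq:t2}.
\end{proof}

\section{The forbidden word and its sharpness}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta_0$ from Proposition~\ref{prop:receding}. Suppose that $s_-<s_0<s_+$ are consecutive syzygies, all of type $1$. Up to a reflection and a shift of time, the solution on $[s_0,s_+]$ is a return. Hence $\dot r(s_0+)>0$. The solution on $[s_-,s_0]$, run backwards, is also a return. Hence $\dot r(s_0-)<0$. But $r=\min(r_2,r_3)$ satisfies $\dot r(s_0+)\le\dot r(s_0-)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Release Euler's collinear central configuration, with body $1$ in the middle, from rest at $t=0$. The motion is homothetic. Its size $\rho=r_2$ is even in $t$, satisfies $\ddot\rho=-\mu/\rho^2$ for some $\mu>0$, and vanishes at two times $\pm t_c$.

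Now displace body $3$ slightly off the line and again release the bodies from rest. The new solution has zero angular momentum and negative energy. Equations \eqref{eq:torque} and \eqref{eq:jacobi} remain valid when $\varphi_2$ is given the sign of $S$. As the displacement tends to zero, $\varphi_2(t)/\varphi_2(0)$ converges, uniformly on compact subsets of $(-t_c,t_c)$, to the solution of
\[
 \frac{\mathrm d}{\mathrm dt}(\rho^2\dot u)=-\frac{\beta u}\rho,\qquad u(0)=1,\qquad\dot u(0)=0 .
\]
The constant $\beta$ is positive because $d>r_3$ in Euler's configuration. On such a compact set the shape stays close to Euler's, so all syzygies have type $1$. Each sign change of $u$ produces one of them.

In the variable $s=\int_0^t\rho^{-2}\dd t$, which ranges over all of $\mathbb R$, the equation is
\[
 u_{ss}+\beta\rho\,u=0,\qquad \rho\sim\frac2{\mu s^2}\quad(|s|\to\infty).
\]
The even solution $u$ is strictly concave while it is positive. It therefore changes sign at least twice, which gives the word $11$.

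If $m_2=m_3=m$, then $r_2=r_3=\rho$, $d=2\rho$ and $|Q_2|=\rho(1+2m)/(1+m)$. Equations \eqref{eq:newton}, \eqref{eq:torque} and \eqref{eq:jacobi} give $\mu=1+m/4$ and $\beta=7m/4$. By Sturm comparison with $u_{ss}+\kappa s^{-2}u=0$, the solution has infinitely many zeros when $2\beta/\mu>1/4$. This inequality is equivalent to $m>4/55$.
\end{proof}

\end{document}
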